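\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\numberwithin{equation}{section}

\begin{document}

\title{Mitschke's bound is optimal: a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Lipparini proved that the bounds of Mitschke and Sequeira on the number
of J\'onsson and Day terms in a variety with an $m$-ary near-unanimity term
are optimal. He deduced this from the failure of a family of congruence
identities in a certain locally finite variety. We give a short proof of his
whole theorem, for the same variety and the same identities. A single
pigeonhole count replaces the iterated construction of the counterexample.
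\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{near-unanimity term} for a variety is a term $u$ of arity $m\geq 3$
such that the variety satisfies
\[
u(y,x,\dots,x)=u(x,y,x,\dots,x)=\dots=u(x,\dots,x,y)=x .
\]
The term is \emph{symmetrical} if its value does not depend on the order of
the arguments.

Such terms go back to the work of Baker and Pixley \cite{BP} on
interpolation. Mitschke \cite{Mi} found that they force congruence
distributivity, and so also congruence modularity. The lengths of the
resulting sequences of J\'onsson terms \cite{J} and Day terms \cite{D} are
bounded in terms of the arity.

\begin{theorem}\label{upper}
If a variety has a near-unanimity term of arity $m\geq3$, then it is
\begin{enumerate}
\item $(2m-4)$-distributive (Mitschke \cite{Mi}), and
\item $(2m-3)$-modular (Sequeira \cite[Theorem 3.19]{S}).
\end{enumerate}
\end{theorem}

Lipparini \cite[Theorem 3.6]{L} showed that neither number can be lowered.
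His more general result is Theorem \ref{main} below. The original proof rests
on a lemma about subalgebras of fourfold products, whose elements are divided
into four types. The lemma is applied repeatedly, in an induction which has
separate base cases for $m$ even and $m$ odd and carries three auxiliary
hypotheses. In \cite[Section 4]{L} the resulting algebra is written out and a
direct verification is outlined. The sequel \cite{Lhalf} relies on the same
induction, and we know of no other proof.

Our simplification comes from a duality. The counterexample in \cite{L} is
made from chains with the operation ``take the $j$th smallest argument'', for
$2\leq j\leq\lceil m/2\rceil$, arranged in nested pairs. Turning a chain
upside down replaces $j$ by $m+1-j$. If this is done to one chain in each
pair, the chains line up in a single row $j=2,\dots,m-1$, and one and the same
condition links each chain to the next. Closure under the operation is then a
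pigeonhole count, and the identities are refuted by following a zero along the
row. No intermediate algebras, types or auxiliary hypotheses are needed, and
the argument does not split according to parities.

The variety, the counterexample up to isomorphism, and the idea behind the
choice of congruences are all due to Lipparini \cite{LB,L}. The count is of a
well-known kind: compare \cite[Example 3.1]{L}, and the relations called
crosses in \cite{KS}. What we add is the description of the algebra in Lemma
\ref{sub} and the proof which this description allows.

Section \ref{constr} defines the algebra and Section \ref{sharp} proves the
theorem. These two sections use no result from the papers cited above.
Section \ref{example} displays a small case and makes the comparison with
\cite{L} precise. Section \ref{remarks} contains two complements.

We write intersection of binary relations as juxtaposition. By
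$R\circ_n S$ we mean the alternating composition $R\circ S\circ R\circ\cdots$
of $n$ factors, which is the equality relation for $n=0$, and we put
$R^n=R\circ_n R$. A variety has a property named in the following table if
the inclusion next to it holds for all congruences $\alpha,\beta,\gamma$ of
all its algebras.
\begin{equation}\label{table}
\begin{aligned}
&\text{$n$-distributive}
 &\alpha(\beta\circ\gamma)&\subseteq\alpha\beta\circ_n\alpha\gamma\\
&\text{$n$-alvin}
 &\alpha(\beta\circ\gamma)&\subseteq\alpha\gamma\circ_n\alpha\beta\\
&\text{$n$-modular}
 &\alpha(\beta\circ\alpha\gamma\circ\beta)
 &\subseteq\alpha\beta\circ_n\alpha\gamma\\
&\text{$n$-reversed-modular}\qquad
 &\alpha(\beta\circ\alpha\gamma\circ\beta)
 &\subseteq\alpha\gamma\circ_n\alpha\beta
\end{aligned}
\end{equation}
Since
$\alpha\beta\circ_n\alpha\gamma\subseteq\alpha\gamma\circ_{n+1}\alpha\beta$,
an $n$-distributive variety is $(n+1)$-alvin and an $n$-modular variety is
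$(n+1)$-reversed-modular.

\section{The main construction}\label{constr}

Fix integers $m\geq3$ and $q\geq2$. All the algebras we construct have a
single $m$-ary operation $u$.

\begin{definition}\label{chains}
For $2\leq j\leq m-1$ and elements $a_1,\dots,a_m$ of a chain, let
$u_{j,m}(a_1,\dots,a_m)$ be the $j$th entry of the list obtained by sorting
$a_1,\dots,a_m$ in nondecreasing order. Equivalently,
\[
u_{j,m}(a_1,\dots,a_m)=\min_{|J|=j}\ \max_{i\in J}\,a_i
\qquad (J\subseteq\{1,\dots,m\}).
\]
Let $\mathbf N^j$ and $\mathbf C^j$ be the algebras on the chains $\{0,1\}$
and $\{0,1,\dots,q\}$, respectively, in which $u$ is $u_{j,m}$.
\end{definition}

In both algebras, $u$ returns the bottom element as soon as $j$ arguments are
equal to it, and the top element as soon as $m-j+1$ arguments are equal to it.

\begin{lemma}\label{sub}
The elements $x=(x_1,x_2,\dots,x_{m-1})$ of
\[
\mathbf N^2\times\mathbf C^2\times\mathbf C^3\times\dots\times\mathbf C^{m-1}
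\]
which, for every $j$ with $2\leq j\leq m-2$, satisfy
\begin{equation}\label{clause}
x_1=0\quad\text{or}\quad x_j=0\quad\text{or}\quad x_{j+1}=q
\end{equation}
form a subalgebra $\mathbf B$. (For $m=3$ it is the whole product.)
\end{lemma}

\begin{proof}
Fix $j$ and take a list of $m$ elements satisfying \eqref{clause}. Since
\[
1+(j-1)+(m-j-1)<m,
\]
at least $2$ of them satisfy the first alternative, or at least $j$ satisfy
the second, or at least $m-j$ satisfy the third. The three coordinates
involved are computed in $\mathbf N^2$, $\mathbf C^j$ and $\mathbf C^{j+1}$,
respectively. So in each case the value of $u$ on the list satisfies that same
alternative.
\end{proof}

\section{Mitschke's bound is optimal}\label{sharp}

\begin{definition}[{\cite[Definition 3.5]{L}}]\label{variety}
We denote by $\mathcal N_m$ the variety generated by the algebras
$\mathbf N^j$ with $2\leq j\leq\lceil m/2\rceil$.
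\end{definition}

\begin{observation}\label{obs}
(a) An order-preserving map between chains takes sorted lists to sorted lists,
so it is a homomorphism with respect to each $u_{j,m}$.

(b) The algebra $\mathbf B$ belongs to $\mathcal N_m$. Indeed, let
$2\leq j\leq m-1$. The map $t\mapsto 1-t$ reverses sorted lists, so it is an
isomorphism from $\mathbf N^j$ onto $\mathbf N^{m+1-j}$. One of these two
algebras is a generator of $\mathcal N_m$, hence
$\mathbf N^j\in\mathcal N_m$. The order-preserving maps
$\{0,\dots,q\}\to\{0,1\}$ separate points, so by (a) they embed $\mathbf C^j$
in a power of $\mathbf N^j$. Thus all the factors in Lemma \ref{sub} lie in
$\mathcal N_m$.
\end{observation}

\begin{theorem}[{Lipparini \cite[Theorem 3.6]{L}}]\label{main}
For each $m\geq3$, $\mathcal N_m$ is a locally finite variety with a
symmetrical near-unanimity term of arity $m$, and the following hold.
\begin{enumerate}
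\item $\mathcal N_m$ is neither $(2m-4)$-alvin nor $(2m-5)$-distributive.
\item $\mathcal N_m$ does not satisfy
$\alpha(\beta\circ\gamma)\subseteq(\alpha(\gamma\circ\beta))^{m-2}$.
\item $\mathcal N_m$ is neither $(2m-3)$-reversed-modular nor
$(2m-4)$-modular.
\item For no $q\geq2$ does $\mathcal N_m$ satisfy the congruence identity
\begin{equation}\label{identity}
\alpha\bigl(\beta\circ(\alpha\gamma\circ_{q-2}\alpha\beta)
\circ\gamma^\bullet\bigr)
\subseteq\bigl(\alpha(\gamma\circ_q\beta)\bigr)^{m-2},
\end{equation}
where $\gamma^\bullet$ stands for $\gamma$ if $q$ is even and for $\beta$ if
$q$ is odd.
\end{enumerate}
\end{theorem}

\begin{proof}
A variety generated by finitely many finite algebras is locally finite. In
each generator $\mathbf N^j$ the operation is symmetrical by definition. It is
a near-unanimity operation because sorting puts a lone dissenting argument
first or last, while $1<j<m$.

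We prove (4) by showing that \eqref{identity} fails in $\mathbf B$. For
$x,y\in B$ put
\begin{align*}
x\mathrel\alpha y&\iff x_1=y_1,\\
x\mathrel\beta y&\iff\lfloor x_j/2\rfloor=\lfloor y_j/2\rfloor
 \text{ for all }j\geq2,\\
x\mathrel\gamma y&\iff\lceil x_j/2\rceil=\lceil y_j/2\rceil
 \text{ for all }j\geq2.
\end{align*}
These are congruences by Observation \ref{obs}(a). In each coordinate
$j\geq2$, the blocks of $\beta$ are $\{0,1\},\{2,3\},\dots$ and those of
$\gamma$ are $\{0\},\{1,2\},\{3,4\},\dots$. The tuples
\[
c_0=(1,0,\dots,0),\qquad c_i=(0,i,\dots,i)\quad(0<i<q),\qquad
c_q=(1,q,\dots,q)
\]
belong to $B$, as they satisfy the second, the first and the third alternative
of \eqref{clause}, respectively. We have
$c_0\mathrel\beta c_1\mathrel\gamma c_2\mathrel\beta\cdots
\mathrel{\gamma^\bullet}c_q$. Moreover $c_0\mathrel\alpha c_q$, and
$c_1,\dots,c_{q-1}$ lie in one $\alpha$-block. Hence $(c_0,c_q)$ belongs to
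the left-hand side of \eqref{identity}.

Put $R=\gamma\circ_q\beta$. For every $j\geq2$,
\begin{equation}\label{slow}
\text{if }x\mathrel R y\text{ and }x_j=0,\text{ then }y_j<q,
\end{equation}
since the initial $\gamma$-step leaves the value $0$ unchanged and each of the
other $q-1$ steps adds at most $1$.

Suppose that $(c_0,c_q)$ belongs to the right-hand side $(\alpha R)^{m-2}$.
Numbering backwards, we get elements $x^{m-1},\dots,x^1$ of $B$ with
\[
c_0=x^{m-1}\mathrel{\alpha R}x^{m-2}\mathrel{\alpha R}\cdots
\mathrel{\alpha R}x^{2}\mathrel{\alpha R}x^{1}=c_q .
\]
All of them are $\alpha$-related to $c_0$, so they have first coordinate $1$.
If $2\leq j\leq m-2$ and $x^{j+1}_{j+1}=0$, then $x^j_{j+1}<q$ by
\eqref{slow}, and therefore $x^j_j=0$ by \eqref{clause}. Starting from
$x^{m-1}_{m-1}=0$, we thus reach $x^2_2=0$. Now \eqref{slow} gives $x^1_2<q$,
contradicting $x^1=c_q$. This proves (4).

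Clause (2) is the case $q=2$ of (4). The first assertions in (1) and (3)
follow from the cases $q=2$ and $q=3$, respectively, because
\begin{align*}
\alpha\gamma\circ_{2m-4}\alpha\beta
 &=(\alpha\gamma\circ\alpha\beta)^{m-2}
 \subseteq\bigl(\alpha(\gamma\circ\beta)\bigr)^{m-2},\\
\alpha\gamma\circ_{2m-3}\alpha\beta
 &=(\alpha\gamma\circ\alpha\beta\circ\alpha\gamma)^{m-2}
 \subseteq\bigl(\alpha(\gamma\circ\beta\circ\gamma)\bigr)^{m-2}.
\end{align*}
The second assertions follow from the first ones by the comment after
\eqref{table}.
\end{proof}

\section{An explicit example}\label{example}

The congruence $\alpha$ has two blocks. The block $x_1=0$ is unrestricted. On
the block $x_1=1$, condition \eqref{clause} says that a nonzero entry among
$x_2,\dots,x_{m-2}$ is always followed by $q$. So this block consists of the
tuples
\begin{equation}\label{stairs}
(1,0,\dots,0,t,q,\dots,q),\qquad 0\leq t\leq q,
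\end{equation}
where either run of equal entries may be empty.

Take $m=5$ and $q=2$, and write only $x_2x_3x_4$. The block has seven
elements, and the only nontrivial $\beta$- and $\gamma$-relations among them
are
\[
000\mathrel\beta001\mathrel\gamma002\mathrel\beta012\mathrel\gamma
022\mathrel\beta122\mathrel\gamma222 .
\]
Within the block, going from $c_0$ to $c_2$ takes $6=2m-4$ steps, the first of
which is a $\beta$-step. Through the element $c_1=(0,1,1,1)$ of the other
block, two steps suffice.

To recover the algebra $\mathbf B(m,q)$ of \cite[Section 4]{L}, replace
$x\in B$ by the sequence of pairs
\[
(x_j,\ q-x_{m+1-j})\in\mathbf C^j\times\mathbf C^j,\qquad 2\leq j\leq m/2,
\]
followed by $x_{(m+1)/2}$ if $m$ is odd, and finally by $x_1$. This map is an
embedding, since $t\mapsto q-t$ is an isomorphism from $\mathbf C^{m+1-j}$
onto $\mathbf C^j$. By \eqref{stairs}, its image consists of the elements
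called good in that section.

\section{Further remarks}\label{remarks}

\begin{remark}\label{why}
The tuples \eqref{stairs} are exactly those which occur in the standard proof
of the upper bounds; for that argument see \cite[Section 5]{LB}. In any
algebra with an $m$-ary near-unanimity term $u$, suppose that
$c_0\mathrel\alpha c_q$ and
$c_0\mathrel\beta c_1\mathrel\gamma\cdots\mathrel{\gamma^\bullet}c_q$. Put
\[
e_{j,i}=u(\underbrace{c_0,\dots,c_0}_{j-1},c_i,
\underbrace{c_q,\dots,c_q}_{m-j}),
\qquad 2\leq j\leq m-1,\quad 0\leq i\leq q .
\]
These elements are all $\alpha$-related to $c_0$. Furthermore
$e_{m-1,0}=c_0$, $e_{j+1,q}=e_{j,0}$ and $e_{2,q}=c_q$, so they witness
$(c_0,c_q)\in(\alpha\beta\circ_q\alpha\gamma)^{m-2}$. In $\mathbf B$, the
element $e_{j,i}$ is the tuple \eqref{stairs} with $t=i$ in position $j$. The
point of Lemma \ref{sub} is that the $\alpha$-block of $c_0$ need contain
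nothing else.
\end{remark}

\begin{remark}\label{words}
The proof works with any number of congruences. Let $w=\theta_1\dots\theta_q$,
with $q\geq2$, be a word in congruence variables other than $\alpha$, in which
adjacent letters differ. Let $R_1,\dots,R_{m-2}$ be compositions of such
variables, none of which contains $w$ as a subsequence. Then
\[
\alpha(\theta_1\circ\alpha\theta_2\circ\dots\circ\alpha\theta_{q-1}
\circ\theta_q)\subseteq\alpha R_1\circ\dots\circ\alpha R_{m-2}
\]
fails in $\mathbf B$. To see this, keep $\alpha$, and interpret a variable
$\theta$ by using, in each coordinate $j\geq2$, the partition whose nontrivial
blocks are the pairs $\{i-1,i\}$ with $\theta_i=\theta$. This gives a
congruence by Observation \ref{obs}(a). A coordinate which moves from $0$ to
$q$ must cross $\{0,1\},\dots,\{q-1,q\}$ in this order, and these crossings
spell $w$. Hence every $R_k$ satisfies \eqref{slow}, which is the only
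property of $R$ that we used.
\end{remark}

\end{document}
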